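\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sone}{{\mathbf{S}^1}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\Yy}{\mathscr{Y}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\CCt}{{\CC(\!(t)\!)}}
\newcommand{\CCs}{{\CC[\![t]\!]}}
\newcommand{\Wt}{W(\!(t)\!)}
\newcommand{\Ws}{W[\![t]\!]}
\newcommand{\Piet}{\widehat{\Pi}^{\mathrm{\acute{e}t}}}
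\newcommand{\Sft}{\mathbf{Sch}^{\mathrm{sft}}_K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[Betti realization via asymptotic expansions]{Betti realization over formal Laurent series\\ via asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Betti realization, Borel's lemma, Kato--Nakayama space, \'etale homotopy, Gauss--Manin connection}
\subjclass[2020]{14D06, 14F35, 14F45}

\begin{document}

\begin{abstract}
Achinger and Talpo attached to every scheme locally of finite type over $\CCt$ a homotopy type over the circle, proved $h$-descent for it, and compared it with Kato--Nakayama spaces, the \'etale homotopy type and de Rham cohomology. We give a short proof of their theorem. It rests on a multiplicative form of Borel's lemma, which turns each formal Laurent series into a continuous function on a small punctured disc. A variety over $\CCt$ then becomes an actual fiber bundle over such a disc, in a strictly functorial way, and all the comparisons are made on this bundle. N\'eron desingularization, relative rounding, the Kummer \'etale topology and the log Riemann--Hilbert correspondence are not used.
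\end{abstract}

\maketitle

\section{Introduction}

Polynomial equations whose coefficients are convergent Laurent series in $t$ define a family of complex varieties over a punctured disc. Near the puncture this family is a fiber bundle, and so it has a homotopy type with a monodromy action. If the series diverge, no family is in sight. Treumann, with applications to mirror symmetry in mind \cite{Tr}, asked whether the homotopy type exists nonetheless, and Achinger and Talpo \cite{AT} proved that it does.

In this paper we reprove their theorem by producing the missing family. It is only a continuous family, which is all that topology requires.

\subsection{Motivating example}
Take the divergent series $f=\sum_{n\geq 1} n!\,t^n$ and the affine curve
\[
  y^2=x(x-1)(x-f)
\]
over $\CCt$. By Borel's lemma, $f$ is the asymptotic expansion of a continuous function $g$ defined near $0\in\CC$. Since $g$ avoids $0$ and $1$ on a small punctured disc, the equation $y^2=x(x-1)(x-g(t))$ defines a bundle of punctured tori there. The family also extends over $t=0$, where its fiber is the reduction of the curve. Thus the special fiber and the nearby fibers lie in one topological space, inside which they can be compared.

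When there are several coefficients, the functions replacing them must satisfy the same algebraic relations. To get a functor, we must moreover choose functions for all series at once. In other words, we need a \emph{ring homomorphism} $\sigma$ from $\CCt$ to germs of continuous functions such that $\sigma(f)$ has expansion $f$. Such a homomorphism exists for the same reason that a henselian local $\mathbf{Q}$-algebra has a coefficient field (Lemma~\ref{lem:borel}).

\subsection{The theorem for schemes}
The following is the main result of \cite{AT}. We write $\widetilde\Psi(X)$ for the homotopy fiber of a space $\Psi(X)$ over $1\in\Sone$.

\begin{thm}[{\cite[Theorem 1.1]{AT}}]\label{thm:main}
Fix a complete discretely valued field $K$ and an embedding $\iota\colon k\hookrightarrow\CC$ of its residue field, and let $(-)_0$ denote base change along $\cO_K\to k\to\CC$. One can attach to each $K$-scheme $X$ locally of finite type, functorially, an object $\Psi(X)$ of the $\infty$-category of spaces over $\Sone$, so that the following hold.
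\begin{enumerate}
\item (Finiteness) For $X$ separated of finite type, $\Psi(X)$ is equivalent to a fibration over $\Sone$ whose fibers are finite CW-complexes up to homotopy.
\smallskip
\item (Descent) Every $h$-hypercovering $Y_\bullet\to X$ induces an equivalence $\hocolim\Psi(Y_\bullet)\simeq\Psi(X)$.
\smallskip
\item (Good reduction) For $\Yy$ smooth and proper over $\cO_K$, we have $\Psi(\Yy_K)\simeq\Yy_0(\CC)\times\Sone$, naturally in $\Yy$.
\smallskip
\item (Semistable reduction) Suppose that $\Yy$ is regular, proper and flat over $\cO_K$, and that $\Dd\supseteq(\Yy_k)_{\rm red}$ is a normal crossings divisor on $\Yy$. Give $\Yy_0$ the log structure induced by $\Dd$. Then $\Psi(\Yy\setminus\Dd)$ is naturally equivalent over $\Sone=0_{\log}$ to the Kato--Nakayama space $\Yy_{0,\log}$.
\smallskip
\item (\'Etale comparison) For $k$ algebraically closed, the profinite completion of $\Psi(X)$ is naturally equivalent to the profinite \'etale homotopy type $\Piet(X)$.
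\smallskip
\item (De Rham comparison) Given an isomorphism $K\simeq k(\!(t)\!)$, there is a functor $H^*$ from $K$-schemes of finite type to finite free graded $\cO_K$-modules with a logarithmic connection $\nabla$ and a Griffiths-transverse filtration, together with canonical isomorphisms
\[
  H^*(X)\otimes_{\cO_K}K\simeq H^*_{\rm dR}(X/K),\qquad H^*(X)\otimes_{\cO_K}\CC\simeq H^*(\widetilde\Psi(X),\CC).
\]
The first matches $\nabla$ and the filtration with the Gauss--Manin connection and the Hodge filtration. The second matches $\exp(-2\pi i\,{\rm res}_0\nabla)$ with the monodromy.
\end{enumerate}
\end{thm}

Applying $\sigma$ to the equations of $X$ gives a bundle $X^\sigma$ over a punctured disc, and $\Psi(X)$ is its homotopy type. The fibers are complex varieties, which reduces (1) and (2) to known facts over $\CC$. In (4), $X^\sigma$ is the interior of a manifold with boundary which shrinks onto $\Yy_{0,\log}$ as the disc shrinks. Since $X^\sigma$ is pulled back from an algebraic family, (5) reduces to the case $X=\Spec K$. The isomorphism in (6) sends a de Rham class to the asymptotic expansion of its periods.

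\subsection{Rigid analytic spaces}
The paper \cite{AT} also has a companion theorem for smooth rigid analytic spaces, which we do not reprove. Its central step, independence of the formal model, is obtained there from the Weak Factorization Theorem. As a by-product, we prove that step without weak factorization (Proposition~\ref{prop:rigid}). This plays no role in the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with other work}
The only earlier proof of the whole of Theorem~\ref{thm:main} known to us is the one in \cite{AT}. It spreads $X$ out over a smooth base, by N\'eron desingularization and a stratified refinement of it, and restricts to a loop in the base. That loop is defined only up to homotopy, so functoriality and descent require additional coherence and straightening arguments. The comparisons then go through log geometry: the rounding theorem of \cite{NO}, the Kummer \'etale site with its comparison, purity and proper base change theorems, and the log Riemann--Hilbert correspondence.

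Here $\sigma$ provides strictly compatible loops in all bases at once, smooth or not, and none of these tools is needed. We use no result of \cite{AT}, but we keep three of its ideas: spreading out combined with generic topological triviality, the reduction of descent to \cite{DI} and \cite{Bl}, and the use of Kato--Nakayama spaces as manifolds with boundary.

Lemma~\ref{lem:borel} is a variant of a known result. For smooth germs in one real variable, multiplicative sections of the Taylor map go back to Reichard \cite{Re}, Shiota \cite[Theorem~2]{Sh} and van der Put \cite{vdP}. We have not seen them applied to Betti realizations. Testing descent against truncated spaces is a standard device (see e.g.\ \cite{Ha}), and Step~(2) of \S\ref{ss:etale} is close to the pullback property of profinite completion in \cite{HHW}. The lattice in (6) is Deligne's canonical one \cite{De1}.

Ayoub \cite{Ay} has a stable Betti realization, and cohomological versions are due to Stewart--Vologodsky \cite{SV} and Berkovich \cite{Be}. Recently Jakob, Kamgarpour, Le and Trinh \cite[\S2]{JKLT} gave an elementary construction, by Artin approximation, of the free homotopy class of loops attached to a $\CCt$-point of a smooth complex variety. Their description of it by contact orders along a boundary divisor is the local picture that we use in \S\ref{ss:dr}.

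\subsection{Outline of the paper}
Section~\ref{sec:spread} constructs $\sigma$ and $\Psi$ and proves (1) and (2). Section~\ref{sec:log} proves (3) and (4), deduces that $\Psi$ is independent of all choices, and proves (6). Section~\ref{sec:etale} proves (5). Section~\ref{sec:rigid} contains the by-product on formal models.

\medskip
\noindent{\bf Note on $\infty$-categories.} Limits and colimits of spaces are meant in the homotopical sense of \cite{HTT}, except for the explicit fiber products of topological spaces.

\medskip
\noindent{\bf Notations.} By Cohen's theorem we may choose an isomorphism $K\simeq k(\!(t)\!)$. Together with $\iota$, it makes $K$ a subfield of $L:=\CCt$. We write $\Sft$ for the category of separated $K$-schemes of finite type, $\Delta_\delta$ for the disc $\{|t|<\delta\}\subseteq\CC$, and $\Delta^*_\delta$ for the punctured disc. A space over $\Delta_\delta^*$ is regarded as a space over $\Sone$ through $t/|t|$.

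\section{Spreading out}\label{sec:spread}

In this section we turn formal series into functions, define $\Psi$, and prove (1) and (2).

\subsection{Asymptotic expansions}
A continuous function $g\colon\Delta^*_\delta\to\CC$ has \emph{expansion} $\hat g=\sum a_nt^n\in L$ if $g-\sum_{n<m}a_nt^n=O(|t|^m)$ as $t\to0$, for every $m$. The germs of such functions form a $\CC(t)$-algebra $\cA$, and $g\mapsto\hat g$ is a homomorphism. If $\hat g\in\CCs$, then $g$ extends continuously to $0$ with value $\hat g(0)$. By Taylor's formula, if $\varphi$ is holomorphic near $0\in\CC^d$ and $\hat g_1,\dots,\hat g_d\in t\CCs$, then
\begin{equation}\label{eq:taylor}
  \varphi(g_1,\dots,g_d)\quad\text{has expansion}\quad\varphi(\hat g_1,\dots,\hat g_d).
\end{equation}
Taking $\varphi(z)=1/(1+z)$, we see that every $g$ with $\hat g\neq0$ is a unit of $\cA$.

\begin{lemma}\label{lem:borel}
There is a $\CC(t)$-algebra homomorphism $\sigma\colon L\to\cA$ such that $\sigma(f)$ has expansion $f$ for all $f\in L$.
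\end{lemma}

\begin{proof}
First, every $f\in L$ is the expansion of some $g\in\cA$. Indeed, we may assume $f=\sum_{n\geq2}a_nt^n$. Choose continuous $\chi_n\colon\CC\to[0,1]$, equal to $1$ near $0$, with $|a_nt|\chi_n(t)\leq1$. The $n$-th term of $g=\sum a_nt^n\chi_n(t)$ is bounded by $|t|^{n-1}$, so $g$ is continuous on $\Delta_1$ and $\hat g=f$.

By Zorn's lemma, $\cA$ has a maximal subfield $F$ containing $\CC(t)$. It maps isomorphically onto a subfield $\hat F\subseteq L$, and it suffices to show that $\hat F=L$. Let $f=\hat g\in L$. If $f$ were transcendental over $\hat F$, every nonzero polynomial in $g$ over $F$ would be a unit of $\cA$, and $F(g)$ would be a larger subfield. So $\hat P(f)=0$ for some irreducible $P\in F[\xi]$, and $P'(g)$ is a unit because $\hat P'(f)\neq0$. For large $m$ we have
\[
  \frac{P(g+t^m\xi)}{t^mP'(g)}=c_0+\xi+c_2\xi^2+\dots+c_d\xi^d,\qquad \hat c_0=0,\quad \hat c_2,\dots,\hat c_d\in t\CCs.
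\]
By the implicit function theorem, this polynomial has a root $h=\varphi(c_0,c_2,\dots,c_d)$, where $\varphi$ is holomorphic near the origin and vanishes when its first argument does. By \eqref{eq:taylor}, $h\in\cA$ and $\hat h=0$. Thus $g+t^mh$ is a root of $P$ with expansion $f$. It generates over $F$ a copy of the field $F[\xi]/(P)$, so it lies in $F$ by maximality, and $f\in\hat F$.
\end{proof}

We fix such a $\sigma$ from now on.

\subsection{Construction of the functor (I): Separated case}\label{ss:sep}
Let $A$ run through the finitely generated $\CC[t]$-subalgebras of $L$, and put $S_A=\Spec A$. Apply $\sigma$ to a finite set of generators of $A$. The finitely many defining relations hold on some $\Delta^*_\delta$, so we get a continuous map
\[
  \gamma\colon\Delta^*_\delta\longrightarrow S_A(\CC).
\]
Its germ is characterized by $f\circ\gamma=\sigma(f)$ for $f\in A$, and is therefore compatible with enlarging $A$.

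For $X\in\Sft$, choose a \emph{model}, that is, a separated scheme $X_A$ of finite type over some $A$ with $X_A\otimes_AL=X\otimes_KL$. For small $\delta$ put
\begin{equation}\label{eq:def}
  X^\sigma_\delta=X_A(\CC)\times_{S_A(\CC)}\Delta^*_\delta.
\end{equation}
Enlarging $A$ does not change this space once $\delta$ is small. Models of schemes and of morphisms exist, and are unique after enlarging $A$ \cite[8.8.2, 8.10.5]{EGA}. Hence $X\mapsto X^\sigma=(X^\sigma_\delta)_{\delta\to0}$ is an ordinary functor to pro-objects in topological spaces over $\Sone$.

\begin{defin}
For $X\in\Sft$ we set $\Psi(X)=\holim_{\delta\to0}X^\sigma_\delta$.
\end{defin}

The following classical theorem shows that the limit is attained.

\begin{thm}[{\cite[Corollaire 5.1]{Ve}, \cite{Lo}}]\label{thm:verdier}
Let $Y\to S$ be a morphism of separated $\CC$-schemes of finite type, with $S$ irreducible. Then $Y(\CC)\to S(\CC)$ is a topological fiber bundle over a dense Zariski open subset. Its fibers have the homotopy type of finite CW-complexes.
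\end{thm}

\begin{prop}\label{prop:bundle}
For small $\delta$, the map $X^\sigma_\delta\to\Delta^*_\delta$ is a fiber bundle and $\Psi(X)\to X^\sigma_\delta$ is an equivalence. In particular, $\widetilde\Psi(X)$ is the space of complex points of the fiber of $X_A$ at $\gamma(r)$, for any $0<r<\delta$, and {\rm(1)} holds.
\end{prop}

\begin{proof}
Since $L$ is a field, we may invert any nonzero element of $A$. By Theorem~\ref{thm:verdier} we may thus assume that $X_A(\CC)\to S_A(\CC)$ is a fiber bundle. So is its pullback \eqref{eq:def}, and consequently the inclusions $X^\sigma_{\delta'}\subseteq X^\sigma_\delta$ are homotopy equivalences. For (1), restrict the bundle to a circle.
\end{proof}

\subsection{Construction of the functor (II): Descent}
Extend $\Psi$ to a colimit-preserving functor on presheaves of spaces on $\Sft$. A scheme $X$ locally of finite type over $K$ represents such a presheaf $h_X$, and we define
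\[
  \Psi(X)=\Psi(h_X)=\colim_{U\to X,\ U\in\Sft}\Psi(U).
\]
This changes nothing for $X\in\Sft$.

The $h$-topology on $\Sft$ is generated by finite open coverings and proper surjections. Call $Y\to X$ a \emph{basic covering} if it is a proper surjection or the disjoint union of a finite open covering. A \emph{local equivalence} is a map of presheaves inducing isomorphisms on homotopy sheaves for the $h$-topology. We need the following fact over $\CC$.

\begin{thm}[{\cite[Theorem 1.3]{DI}, \cite[Proposition 3.24]{Bl}}]\label{thm:cech}
If $Y_\bullet\to X$ is the \v Cech nerve of a basic covering of separated $\CC$-schemes of finite type, then $\hocolim Y_\bullet(\CC)\simeq X(\CC)$.
\end{thm}

\begin{prop}\label{prop:descent}
The functor $\Psi$ inverts local equivalences. In particular {\rm(2)} holds.
\end{prop}

\begin{proof}
Let $T$ be an $n$-truncated space, and put $\mathscr F(X)=\Map(\widetilde\Psi(X),T)$ for $X\in\Sft$. This presheaf takes finite disjoint unions to products. Let $Y_\bullet\to X$ be the \v Cech nerve of a basic covering. As $\mathscr F$ has $n$-truncated values, $\lim\mathscr F(Y_\bullet)$ depends only on the terms of degree $\leq n+1$. Choose a model $Y_A\to X_A$ which is again a basic covering \cite[8.10.5]{EGA}. By Proposition~\ref{prop:bundle}, for small $r$ the functor $\widetilde\Psi$ is given on these finitely many terms by the complex points of the fibers at $\gamma(r)$. Theorem~\ref{thm:cech}, applied to these fibers, gives $\mathscr F(X)\simeq\lim\mathscr F(Y_\bullet)$.

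The sheaf condition may be tested on any class of coverings which is stable under base change and generates the topology \cite[Corollary C.2]{Ho}. So $\mathscr F$ is an $h$-sheaf. Being truncated, it is hypercomplete \cite[6.5.2.9]{HTT}, which means that $\Map(-,\mathscr F)$ inverts local equivalences. Now $\Map(P,\mathscr F)=\Map(\widetilde\Psi(P),T)$ for every presheaf $P$, because taking the fiber over $1\in\Sone$ preserves colimits. Since $n$ and $T$ are arbitrary, $\widetilde\Psi$ inverts local equivalences, and hence so does $\Psi$.

Finally, let $Y_\bullet\to X$ be an $h$-hypercovering of schemes locally of finite type. The matching maps of $h_{Y_\bullet}\to h_X$ are locally surjective on $\Sft$, so $\colim h_{Y_\bullet}\to h_X$ is a local equivalence \cite[\S6.5.3]{HTT}.
\end{proof}

\section{Log geometry and monodromy}\label{sec:log}

We now study $X^\sigma$ as $t$ tends to $0$. Its topology gives (3) and (4), and its periods give (6).

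\subsection{Review of Kato--Nakayama spaces}
Only the definition \cite[\S1]{KN} is needed. If a log scheme $Z$ of finite type over $\CC$ has a chart $\NN^r\to\cO_Z$ given by functions $x_1,\dots,x_r$, then
\begin{equation}\label{eq:kn}
  Z_{\log}=\{(z,u)\in Z(\CC)\times(\Sone)^r:\ x_i(z)=|x_i(z)|\,u_i\ \text{ for all } i\}.
\end{equation}
A morphism, or a change of chart, given by $x'_j=v_j\prod x_i^{b_{ij}}$ with units $v_j$ acts by
\begin{equation}\label{eq:glue}
  u'_j=\frac{v_j}{|v_j|}\prod u_i^{b_{ij}}.
\end{equation}
If such charts exist only \'etale locally, $Z_{\log}$ is glued from the spaces \eqref{eq:kn} by the maps \eqref{eq:glue}. For the log point with chart $t$ one gets $0_{\log}=\Sone$.

\subsection{Good models}
A \emph{good model} is a pair $(\Yy,\Dd)$ as in (4). A morphism of good models is an $\cO_K$-morphism $\Yy'\to\Yy$ sending $\Yy'\setminus\Dd'$ into $\Yy\setminus\Dd$.

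The construction of \S\ref{ss:sep} works over $\CCs$ too. If $A\subseteq\CCs$, then $\gamma$ extends continuously to $\Delta_\delta$, and $\gamma(0)$ is the point $f\mapsto f(0)$. So for $\Yy$ separated of finite type over $\CCs$, formula \eqref{eq:def} with the full disc defines a space $\Yy^\sigma_\delta$ over $\Delta_\delta$, with fiber $\Yy_0(\CC)$ at $0$. Regular functions on $\Yy$ become continuous functions on it. The construction preserves fiber products, open and closed embeddings, surjectivity and properness, and it turns \'etale maps into local homeomorphisms, since all these properties descend to models \cite[8.10.5, 17.7.8]{EGA}. These assertions hold for small $\delta$, and we use only finitely many of them at a time.

\begin{prop}\label{prop:kn}
For a good model $(\Yy,\Dd)$ with $X=\Yy\setminus\Dd$, there is an equivalence $\Psi(X)\simeq\Yy_{0,\log}$ over $\Sone$, natural in $(\Yy,\Dd)$. Thus {\rm(3)} and {\rm(4)} hold.
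\end{prop}

\begin{proof}
The map $k[\![t]\!]\to\CCs$ is regular, so base change along it preserves good models. We may therefore assume $K=L$.

\textbf{Step (1)}: charts. Every closed point $y\in\Yy$ lies in the special fiber. \'Etale locally at $y$ there are regular parameters $x_1,\dots,x_n$ such that $\Dd=\{x_1\cdots x_r=0\}$ and $t$ is a unit times a nonconstant monomial $x^a=x_1^{a_1}\cdots x_r^{a_r}$. Extracting a root of the unit, we may assume $t=x^a$. The resulting map to $\Spec\CCs[x_1,\dots,x_n]/(x^a-t)$ is an isomorphism on complete local rings, both being $\CC[\![x_1,\dots,x_n]\!]$, so it is \'etale near $y$. Thus $\Yy$ is covered by finitely many affine \'etale charts $U$ for which
\[
  (x_1,\dots,x_n)\colon U^\sigma_\delta\longrightarrow\{x\in\CC^n:|x^a|<\delta\}
\]
is a local homeomorphism. We may also assume that the divisors $\{x_i=0\}$, $i\leq r$, are regular. Regular local rings are factorial. Hence, on any scheme \'etale over $U$, a function invertible outside $\Dd$ is Zariski locally a unit times a monomial in $x_1,\dots,x_r$.

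\textbf{Step (2)}: a manifold with boundary. On each chart, form the space \eqref{eq:kn} with $U^\sigma_\delta$ in place of $Z(\CC)$. This amounts to taking polar coordinates in $x_1,\dots,x_r$, so the result is locally homeomorphic to
\[
  ([0,\infty)\times\Sone)^r\times\CC^{n-r}.
\]
By the last sentence of Step (1), formula \eqref{eq:glue} extends the transition maps between charts continuously to these spaces, and does the same for morphisms of good models. The extensions are unique because the complement of $\Dd$ is dense, so they are compatible with composition.

By gluing we obtain a manifold with boundary $M_\delta$ whose interior is $X^\sigma_\delta$. It is proper and separated over $\Yy^\sigma_\delta$, hence over $\Delta_\delta$. The map $t/|t|$ extends to $M_\delta$ as $\prod u_i^{a_i}$. The fiber $M_0$ of $M_\delta$ over $t=0$ is glued from the spaces \eqref{eq:kn} for $Z=U_0$ by the maps \eqref{eq:glue}, so it is $\Yy_{0,\log}$. We thus have inclusions over $\Sone$, functorial as maps of pro-objects,
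\[
  X^\sigma_\delta\ \overset{j}{\hookrightarrow}\ M_\delta\ \overset{i}{\hookleftarrow}\ M_0=\Yy_{0,\log}.
\]

\textbf{Step (3)}: both are homotopy equivalences for small $\delta$. For $j$ this holds because the boundary of a manifold has a collar. By Proposition~\ref{prop:bundle}, it follows that $M_{\delta'}\subseteq M_\delta$ is a homotopy equivalence for all small $0<\delta'<\delta$.

By properness, $M_0$ is compact and the $M_\delta$ form a basis of its neighborhoods. In polar coordinates $M_0$ is a union of faces, so it is locally contractible. Hence both $M_0$ and $M_\delta$ are Euclidean neighborhood retracts (ENRs). Therefore, for small $\delta$, there is a retraction $q\colon M_\delta\to M_0$, and for some $\delta'<\delta$ the restriction of $iq$ to $M_{\delta'}$ is homotopic to the inclusion $M_{\delta'}\subseteq M_\delta$ \cite[IV.8.7, IV.8.12]{Do}. So $i$ has a left inverse and a right homotopy inverse, and it is a homotopy equivalence.

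Passing to the limit over $\delta$ proves (4). For (3), take $\Dd=\Yy_k$. Then $t$ is a global chart, and \eqref{eq:kn} gives $\Yy_{0,\log}=\Yy_0(\CC)\times\Sone$.
\end{proof}

\subsection{Construction of the functor (III): Independence of choices}

\begin{cor}\label{cor:indep}
As a functor to spaces over $0_{\log}$, and up to canonical equivalence, $\Psi$ depends neither on $\sigma$ nor on the isomorphism $K\simeq k(\!(t)\!)$.
\end{cor}

\begin{proof}
We recover $\Psi$ from the functor $(\Yy,\Dd)\mapsto\Yy_{0,\log}$, which depends only on $\iota$.

Let $X\in\Sft$ be smooth. Let $J$ be the category of good models equipped with a map $X\to\Yy\setminus\Dd$, and $I\subseteq J$ the full subcategory where this map is an isomorphism. By density, an object of $I$ has at most one map to any object of $J$. Given finitely many objects of $J$, some object of $I$ maps to all of them: compactify $X$ over $\cO_K$ by Nagata's theorem, take the closure of the graph, and resolve singularities \cite{Hi}. So $I$ is cofiltered and initial in $J$, and naturally in $X$ we have
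\[
  \Psi(X)\simeq\lim_J\Psi(\Yy\setminus\Dd)\simeq\lim_J\Yy_{0,\log}.
\]
For arbitrary $X$, consider $\colim h_U\to h_X$, with the colimit over all $U\to X$ where $U\in\Sft$ is smooth. This map is an equivalence on smooth test schemes. By resolution, every scheme in $\Sft$ is $h$-covered by smooth ones, so it is a local equivalence. Hence $\Psi(X)\simeq\colim\Psi(U)$.
\end{proof}

The argument uses only descent and (4), so it also identifies $\Psi$ with the functor of \cite{AT}.

\subsection{De Rham cohomology}\label{ss:dr}
By Corollary~\ref{cor:indep}, we may assume that $\Psi$ was built from the isomorphism $K\simeq k(\!(t)\!)$ given in (6). Put $\theta=t\,d/dt$.

We recall the definition of $H^n_{\rm dR}(X/K)$ for $X$ of finite type \cite[\S\S6.2, 8.1, 8.2]{De2}, \cite[\S7]{HJ}. Choose an $h$-hypercovering $X_\bullet\to X$ with $X_\bullet=\overline X_\bullet\setminus D_\bullet$, where $\overline X_\bullet$ is a simplicial smooth proper $K$-scheme and each $D_m$ is a simple normal crossings divisor. Then
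\[
  V:=H^n_{\rm dR}(X/K)=H^n\big(\overline X_\bullet,\Omega^*_{\overline X_\bullet/K}(\log D_\bullet)\big).
\]
Any two such hypercoverings are dominated by a third, and every morphism of schemes lifts to suitable hypercoverings. The degree of forms gives the Hodge filtration, and the Katz--Oda construction gives the Gauss--Manin operator $\nabla_\theta$, with $\nabla_\theta F^pV\subseteq F^{p-1}V$ \cite[\S1.4]{Ka2}. All of this commutes with extension of scalars to $L$. We use two classical results on complex varieties.

\begin{thm}[{\cite[II.4--II.7, III.2]{De1}, \cite[\S14]{Ka1}}]\label{thm:gm}
Let $S$ be a smooth complex variety, and $\overline S$ a smooth compactification with simple normal crossings boundary.
\begin{enumerate}[(a)]
\item Let $Y$ be the complement of a relative simple normal crossings divisor in a smooth proper $S$-scheme. The Gauss--Manin connection on $H^q_{\rm dR}(Y/S)$ is regular, with quasi-unipotent monodromy around the boundary components. Its analytic horizontal sections form the local system $s\mapsto H^q(Y_s(\CC),\CC)$.
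\item Let $\cH$ be a vector bundle on $S$ with a regular integrable connection. Let $z_1,\dots,z_d$ be coordinates at a point of $\overline S$ in which the boundary is $z_1\cdots z_r=0$. Near this point $\cH$ has an analytic frame, meromorphic along the boundary, in which $\nabla=d+\sum_{j\leq r}N_j\,dz_j/z_j$ with commuting constant matrices $N_j$.
\end{enumerate}
\end{thm}

Put $W=H^n(\widetilde\Psi(X),\CC)$, and let $\mu$ be its monodromy operator.

\begin{prop}\label{prop:periods}
We have $\mu=\exp(-2\pi iN)$ for a unique $N$ with eigenvalues in $\mathbf Q\cap[0,1)$. There is an isomorphism, natural in $X$,
\[
  (V\otimes_KL,\ \nabla_\theta)\simeq(\Wt,\ \theta+N).
\]
\end{prop}

\begin{proof}
We may assume $K=L$. Only the terms of $(\overline X_\bullet,D_\bullet)$ of degree $\leq n+1$ contribute to $V$. Spread them out over a smooth $S=S_A$ so that Theorem~\ref{thm:gm}(a) applies to each. Their relative hypercohomology is an $A$-module $\cH$ with integrable connection, hence a vector bundle. We have $V=\cH\otimes_AL$, and $\nabla_\theta$ is obtained by contracting the connection with the derivation $\theta\colon A\to L$. By the spectral sequence of the simplicial scheme, $\cH$ is regular with quasi-unipotent local monodromy, and its horizontal sections are the Betti cohomology of the simplicial fibers. By Propositions~\ref{prop:bundle} and~\ref{prop:descent}, the pullback of this local system along $\gamma$ is $(W,\mu)$. So $W$ is the space of multivalued horizontal sections of $\gamma^*\cH$.

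\textbf{Step (1)}: horizontal sections along $\gamma$. The map $\Spec L\to S$ extends to $\Spec\CCs\to\overline S$; let $s$ be the image of the closed point. The local ring $\cO_{\overline S,s}$ is a subring of $\CCs$, and its elements satisfy $f\circ\gamma=\sigma(f)$, being fractions of elements of $A$. Hence $\gamma(t)\to s$ as $t\to0$. Choose algebraic coordinates $z_j$ at $s$ and a frame $e=(e_1,\dots,e_m)$ as in Theorem~\ref{thm:gm}(b). Let $y$ be a meromorphic germ at $s$ with poles along the boundary. By \eqref{eq:taylor}, $y\circ\gamma$ has an expansion $\hat y$, obtained by substituting the series $\hat z_j$ into $y$. In particular
\begin{equation}\label{eq:chain}
  \theta\hat y=\sum_j\widehat{\partial y/\partial z_j}\cdot\theta\hat z_j.
\end{equation}
For $j\leq r$ write $z_j\circ\gamma=t^{a_j}\exp(g_j)$, with $g_j\in\cA$ and $\hat g_j\in\CCs$, and put $N'=\sum a_jN_j$. The horizontal sections $e\prod z_j^{-N_j}c$, for $c\in\CC^m$, pull back to
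\begin{equation}\label{eq:flat}
  e\,\exp\Big(-\sum g_jN_j\Big)\,t^{-N'}c.
\end{equation}
This identifies $W$ with $\CC^m$ and $\mu$ with $\exp(-2\pi iN')$. The $N_j$ commute and have rational eigenvalues, so $N'$ has rational eigenvalues and $N$ exists. It is a polynomial in $\mu$, so it commutes with the $N_j$. Since $\exp(2\pi i(N'-N))=1$, the matrix $N'-N$ is diagonalizable with integer eigenvalues.

\textbf{Step (2)}: the period map. The sections $t^Nw$, for $w\in W$, are single-valued and trivialize $\gamma^*\cH$. For $v\in\cH$, we may therefore define a continuous function $p(v)\colon\Delta^*_\delta\to W$ by
\[
  \gamma^*v=t^Np(v).
\]
This definition involves neither $\overline S$ nor $e$. The germ $p(v)$ is unchanged when $A$ is enlarged, and is compatible with maps of hypercoverings. So it depends only on $v\in V$ and is natural in $X$.

Write $v=ey$, where $y$ is a vector of meromorphic germs at $s$. By \eqref{eq:flat}, we have $p(v)=t^{N'-N}\exp(\sum g_jN_j)\,(y\circ\gamma)$. Hence $p(v)$ has an expansion, namely
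\begin{equation}\label{eq:period}
  \widehat{p(v)}=P\hat y,\qquad P=t^{N'-N}\exp\Big(\sum\hat g_jN_j\Big)\in{\rm GL}_m(L).
\end{equation}
Since $e$ is a frame, $v\mapsto\hat y$ extends to an $L$-linear isomorphism $V\simeq L^m$. By \eqref{eq:chain}, it carries $\nabla_\theta$ to $\theta+\sum(a_j+\theta\hat g_j)N_j$. Differentiating $P$ gives
\[
  (\theta+N)\circ P=P\circ\Big(\theta+\sum(a_j+\theta\hat g_j)N_j\Big).
\]
So $v\mapsto\widehat{p(v)}$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of {\rm(6)}]
Embed $V$ in $\Wt$ by Proposition~\ref{prop:periods}, and put
\[
  H=H^n(X):=V\cap\Ws,\qquad F^pH=H\cap F^pV.
\]
These are functorial in $X$, and we have $\nabla_\theta H\subseteq H$ and $\nabla_\theta F^pH\subseteq F^{p-1}H$. If $\Lambda\subseteq V$ is any $\cO_K$-lattice, then $\Ws$ lies between $t^b\Lambda\otimes\CCs$ and $t^{-b}\Lambda\otimes\CCs$ for some $b$. Hence $t^b\Lambda\subseteq H\subseteq t^{-b}\Lambda$. So $H$ is finite free and $H\otimes K=V$.

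We claim that $H\otimes_{\cO_K}\CCs=\Ws$. If not, the quotient $\Ws/(H\otimes\CCs)$ is a nonzero finite-dimensional subspace of $(V/H)\otimes_k\CC$. On it $\theta+N$ has an eigenvalue $\lambda$, which is rational and $\geq0$. Being rational, $\lambda$ is already an eigenvalue of the $k$-linear operator $\nabla_\theta$ on $V/H$. But $V/H$ embeds in $\Wt/\Ws$, where all eigenvalues of $\theta+N$ are negative. This proves the claim.

Reducing modulo $t$ gives $H\otimes_{\cO_K}\CC=W$ and ${\rm res}_0\nabla=N$. Thus $\exp(-2\pi i\,{\rm res}_0\nabla)=\mu$.
\end{proof}

\begin{remark}
The only choice in this isomorphism is $\sigma$, which already enters the definition of $\Psi$. In fact the isomorphism does not depend on it. Given $\sigma_0$ and $\sigma_1$, consider the germs of continuous functions $g$ on $\Delta^*_\delta\times[0,1]$ which have an expansion $\hat g\in L$, uniformly in the second variable, and restrict to $\sigma_0(\hat g)$ and $\sigma_1(\hat g)$ at the two ends. Every series occurs, by linear interpolation. The rest of the proof of Lemma~\ref{lem:borel} applies to this ring, since $h$ vanishes at both ends along with $c_0$. We get a homotopy from $\sigma_0$ to $\sigma_1$, and hence an equivalence between the two realizations. It is the equivalence of Corollary~\ref{cor:indep}, because $M_\delta$ can be formed over the whole interval, with fiber $M_0\times[0,1]$ over $t=0$. Finally, the right side of \eqref{eq:period} is constant along the homotopy.
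\end{remark}

\section{Comparison with the \'etale homotopy type}\label{sec:etale}

In this section $k$ is algebraically closed. We prove (5) by reducing it to the case of a point.

\subsection{Review of \'etale homotopy}
A space is \emph{$\pi$-finite} if it is truncated, with finitely many components and finite homotopy groups. A map of profinite spaces is an equivalence if and only if $\Map(-,T)$ inverts it for all $\pi$-finite $T$, and these functors turn cofiltered limits into filtered colimits. We use the following standard properties of $\Piet$.
\begin{enumerate}[(a)]
\item For $Z$ of finite type over $\CC$, $\Piet(Z)$ is naturally the profinite completion $Z(\CC)^\wedge$ \cite[Theorem 12.9]{AM}, \cite{Ca}.
\item The functor $\Piet$ commutes with cofiltered limits of quasi-compact and quasi-separated schemes along affine maps.
\item For schemes of finite type over an algebraically closed field of characteristic zero, $\Piet$ is unchanged by passing to a larger algebraically closed field.
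\item For $Z$ of finite type over a field $F$, the sequence $\Piet(Z_{\overline F})\to\Piet(Z)\to B{\rm Gal}(\overline F/F)$ is a fiber sequence \cite[Corollary 3.21]{HHW}.
\end{enumerate}
By \cite[Theorem 4.3]{AM}, (b) and (c) amount to the same statements for finite \'etale coverings \cite[8.8.2, 17.7.8]{EGA}, \cite[XIII 4.6]{SGA1} and for cohomology \cite[VII 5.7, XVI 1.6]{SGA4}.

\subsection{Proof of the comparison}\label{ss:etale}
Let first $X\in\Sft$. The algebraic closures of $K$ and of $L$ are obtained by adjoining the roots of $t$, so the two fields have the same Galois group $\widehat\ZZ(1)$. By (c) and (d), $\Piet(X_L)\to\Piet(X)$ is an equivalence. Write $X_L=\lim X_A$, where the $X_A$ are the base changes of one model. By (a) and (b), the projections $X^\sigma_\delta\to X_A(\CC)$ define a natural map
\begin{equation}\label{eq:et}
  \Psi(X)^\wedge\longrightarrow\lim_AX_A(\CC)^\wedge\simeq\Piet(X_L)\simeq\Piet(X).
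\end{equation}

\begin{prop}
The map \eqref{eq:et} is an equivalence, and it extends to a natural equivalence for all $X$ locally of finite type. Thus {\rm(5)} holds.
\end{prop}

\begin{proof}
\textbf{Step (1)}: $X=\Spec K$. For $A=\CC[t,t^{-1}]$, the map $\gamma\colon\Delta^*_\delta\to S_A(\CC)=\CC^\times$ is a homotopy equivalence. The map $\Piet(\Spec L)\to\Piet(S_A)$ is an equivalence too, since the roots of $t$ identify both sides with $B\widehat\ZZ(1)$. So \eqref{eq:et} is an equivalence. Explicitly, for every $\pi$-finite $T$,
\begin{equation}\label{eq:point}
  \colim_A\Map(S_A(\CC),T)\simeq\colim_\delta\Map(\Delta^*_\delta,T).
\end{equation}

\textbf{Step (2)}: $X\in\Sft$. Choose $A_0$ such that $X_{A_0}(\CC)\to S_{A_0}(\CC)$ is a fiber bundle, with fiber $\Phi$ say, and let $T$ be $\pi$-finite. Since $\Phi$ is a finite complex up to homotopy, $Q=\Map(\Phi,T)$ is $\pi$-finite. Hence so are the base and the total space of the universal fibration $E\to B\!\Aut(Q)$ with fiber $Q$.

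For a space $Z$ over $S_{A_0}(\CC)$, let $X_Z\to Z$ be the pullback of our bundle. A map $X_Z\to T$ is a section of the fibration over $Z$ whose fibers are the spaces $\Map(X_z,T)\simeq Q$. Therefore, naturally in $Z$,
\[
  \Map(X_Z,T)\simeq{\rm fib}\big(\Map(Z,E)\to\Map(Z,B\!\Aut(Q))\big),
\]
where the fiber is taken over the classifying map. Apply this to $Z=S_A(\CC)$ for $A\supseteq A_0$, and to $Z=\Delta^*_\delta$. Filtered colimits commute with fibers, so \eqref{eq:point} for $E$ and $B\!\Aut(Q)$ gives
\[
  \colim_A\Map(X_A(\CC),T)\simeq\colim_\delta\Map(X^\sigma_\delta,T)=\Map(\Psi(X),T).
\]
This says that \eqref{eq:et} is an equivalence.

\textbf{Step (3)}: $X$ locally of finite type. Taking colimits of profinite spaces over all $U\to X$ with $U\in\Sft$, we get a natural map
\[
  \Psi(X)^\wedge=\colim\Psi(U)^\wedge\simeq\colim\Piet(U)\longrightarrow\Piet(X).
\]
Source and target satisfy descent for open coverings, the former by Proposition~\ref{prop:descent} and the latter by its definition. All finite intersections in an affine open covering of $X$ lie in $\Sft$, so the map is an equivalence.
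\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Rigid geometry}\label{sec:rigid}

We end with the by-product announced in the introduction. A \emph{good formal model} is a separated, flat, regular formal scheme $\mathfrak Y$ topologically of finite type over $\cO_K$, with a simple normal crossings divisor $\mathfrak D$ containing the reduced special fiber. In \cite[\S5]{AT}, the next statement is deduced from weak factorization and a computation for blowups in smooth centers.

\begin{prop}\label{prop:rigid}
Let $(\mathfrak Y,\mathfrak D)$ and $(\mathfrak Y',\mathfrak D')$ be good formal models, where $\pi\colon\mathfrak Y'\to\mathfrak Y$ is the blowup of an open coherent ideal and $\mathfrak D'=\pi^{-1}(\mathfrak D)_{\rm red}$. Then $\pi_{0,\log}\colon\mathfrak Y'_{0,\log}\to\mathfrak Y_{0,\log}$ is a homotopy equivalence.
\end{prop}

\begin{proof}
We use Lacher's theorem \cite[\S1]{La}: a proper map of ENRs is a homotopy equivalence if each fiber is nonempty and can be embedded in some ENR so as to have a basis of contractible neighborhoods. The map $\pi_{0,\log}$ is a proper map of ENRs, and its fibers can be computed \'etale locally on $\mathfrak Y$, with $K=L$.

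As in Step (1) of Proposition~\ref{prop:kn}, we may assume that $\mathfrak Y$ is \'etale over the completion of $\mathbf A^n_\CC$ with respect to $t=x^a$. \'Etale maps lift locally from closed subschemes, so we may assume that $\mathfrak Y$ is the $t$-adic completion of an affine variety $U$ \'etale over $\mathbf A^n_\CC$. The open ideal comes from an ideal on $U$ containing a power of $t$. Its blowup $U'\to U$ is an isomorphism away from $t=0$ and completes to $\pi$. Hence $U'$ is smooth, and the preimage of $\{x_1\cdots x_r=0\}$ has normal crossings.

Now $q\colon U'_{\log}\to U_{\log}$ is a proper map of manifolds with boundary, which preserves boundaries and is a homeomorphism on interiors. In particular it is surjective. If $B\subseteq U_{\log}$ is open and contractible, then so is $q^{-1}(B)$, because these two manifolds have the same interior. By properness, every fiber of $q$ has a basis of neighborhoods of this form. The fibers of $\pi_{0,\log}$ are fibers of $q$, so Lacher's theorem applies.
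\end{proof}

\end{document}
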